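\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

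\title[Integrality of mock theta functions]{Integrality of the coefficients of mock theta functions and Weyl vectors of Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an integral version of the rationality theorem of Bruinier and Schwagenscheidt. If a harmonic Maass form of weight $1/2$ for the dual Weil representation of index $N$ has a unary theta function as its shadow, then every non-constant coefficient of its holomorphic part is an integral linear combination of its polar coefficients, and so is twice every constant term. No level and no prime is excluded. We also prove a counterpart in weight $3/2$, determine the optimal constants in the denominator bounds of Li and Schwagenscheidt, and answer a question on traces of CM-values.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's mock theta functions have integral coefficients, whereas most coefficients of a typical mock modular form of weight $1/2$ are expected to be transcendental \cite{BO}. Zwegers \cite{Z} discovered that the shadows of Ramanujan's examples are unary theta functions, and Bruinier and Schwagenscheidt showed that this accounts for rationality. They proved in \cite{BS}, Theorem~4.7, that a harmonic Maass form of weight $1/2$ for the dual Weil representation $\bar\rho_N$, with a unary theta shadow and a principal part defined over a number field $K$, has all its holomorphic coefficients in $K$. In weight $3/2$ the same holds up to a cusp form. As for integrality, Cheng and Duncan \cite{CD} established it for the finitely many forms of optimal growth by explicit constructions. Li and Schwagenscheidt \cite{LS} constructed, for every $N$, particular mock modular forms with theta shadows whose denominators are bounded independently of $N$. These results leave open which denominators occur in the form with a given integral principal part. We show that in weight $1/2$ there are none.

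\subsection*{Integrality results for mock theta functions}
Let $f$ be a harmonic Maass form of weight $1/2$ for $\bar\rho_N$ with a unary theta shadow. Let $\Lambda\subset\C$ be the additive group generated by its polar coefficients, that is, the coefficients of the negative powers of $q$ in its holomorphic part $f^+$. Our main result (see Theorem~\ref{main}) is that the coefficients of $f^+=\sum c_f(D,r)q^{-D/4N}\e_r$ satisfy
\[
c_f(D,r)\in\Lambda\quad\text{for all }D\neq0,\qquad\qquad 2c_f(0,r)\in\Lambda .
\]
In particular, if the principal part of $f$ is integral, then so is $f^+$. The factor $2$ is needed (see Example~\ref{nine}). The statement fails for general Weil representations and weights, even without a shadow: Sun, Wang and Williams (\cite{SWW}, Remark~16.3) give a form with polar part $q^{-1}\e_0$ and constant term $255/16$.

It was suggested in \cite{BS}, Remark~4.6, that the normalized traces of CM-values occurring in the Millson lift of an integral modular function might always be integers. We prove this for square free $N$ and disprove it for $N=8$ (see Corollary~\ref{traces} and Example~\ref{eight}).

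\subsection*{Jacobi forms of weight one modulo $p$}
A denominator $p$ in $f^+$ would produce a holomorphic Jacobi form of weight one in characteristic $p$. We rule this out by an analogue of Skoruppa's theorem $J_{1,N}=\{0\}$ (see Theorem~\ref{vanishing}). Working with Jacobi forms allows us to include the primes dividing $2N$, at which the modular curve of level $4N$ has bad reduction. The proof uses a variant of the twisted Borcherds products of Bruinier and Ono \cite{BO}, which we reduce modulo a prime dividing the twisting discriminant, and a descent along multiplication by $p$ on the universal elliptic curve.

\subsection*{Optimal denominators and Weyl vectors of Borcherds products}
By \cite{LS}, Theorem~1.1, the theta functions $\frac{1}{\sqrt N}\theta_{3/2}$ and $\frac{\sqrt N}{2\pi}\theta_{1/2}$ are shadows of mock modular forms with denominators dividing $24(N,4)$ and $144(N,4)$, respectively. We show that the smallest possible denominators are
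\[
\frac{12}{(12,N-1)}\qquad\text{and}\qquad\frac{6}{(6,N+1)}
\]
(see Theorem~\ref{optimal}). Combining this with a congruence for Weyl vectors, we prove that a mock modular form of weight $3/2$ with integral principal part and suitably integral shadow is integral up to a cusp form, and we determine which of these shadows occur (see Theorem~\ref{threehalves}). In this weight a condition on the shadow cannot be avoided.

\medskip
Section~2 fixes the notation. The vanishing theorem is proved in Section~3, and the remaining sections treat weight $1/2$, the optimal denominators, and weight $3/2$.

\section{Preliminaries}

Throughout, $N$ is a positive integer, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. A series is called \emph{integral} if all its coefficients lie in $\Z$.

\subsection{Unary theta functions and harmonic Maass forms}
For a finite quadratic module $A$ let $\rho_A$ be the Weil representation of $\Mp_2(\Z)$ on $\C[A]$. The spaces $M^!_{k,\rho_A}$ of weakly holomorphic forms and $S_{k,\rho_A}$ of cusp forms have bases of integral forms \cite{M}. We write $\rho=\rho_N$ for the representation attached to $(\Z/2N\Z,r^2/4N)$. As in \cite{BS}, put
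\[
\theta_{1/2}=\theta_{1/2,N}=\sum_{b\in\Z}q^{b^2/4N}\e_b,\qquad \theta_{3/2}=\theta_{3/2,N}=\sum_{b\in\Z}b\,q^{b^2/4N}\e_b .
\]
Let $\sigma_c$, for $c\,\|\,N$, be the Atkin-Lehner involutions of $\Z/2N\Z$. Let $U_d$ be the operator from index $N$ to index $Nd^2$ which corresponds to $z\mapsto dz$ on Jacobi forms. For $c\mid N$ we set
\[
d_c=(c,N/c),\qquad \theta_k^{(c)}=\theta_{k,N/d_c^2}^{\sigma_{c/d_c}}\big|U_{d_c},\qquad \vartheta_c=\frac{\sqrt N}{4\pi d_c}\,\theta_{1/2}^{(c)} .
\]
The $\theta_k^{(c)}$ span the \emph{space of unary theta functions} of weight $k$. For $k=1/2$ this is all of $M_{1/2,\rho}$, while $M_{1/2,\bar\rho}=\{0\}$ (see \cite{BS}, Section~2.1).

Let $H_{k,\rho}$ and $H_{k,\bar\rho}$ be the spaces of harmonic Maass forms whose shadows $\xi_kf$ are holomorphic modular forms. We index the holomorphic parts by pairs $(D,r)$ with $D\equiv r^2\ (4N)$, writing
\[
g^+=\sum c_g(D,r)q^{D/4N}\e_r\quad\text{for }\rho,\qquad f^+=\sum c_f(D,r)q^{-D/4N}\e_r\quad\text{for }\bar\rho .
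\]
The \emph{polar part} consists of the terms with negative exponent, and the \emph{principal part} also includes the constant terms. For $g\in M^!_{k,\rho}$ and $f\in H_{2-k,\bar\rho}$ with a unary theta shadow, the regularized Petersson product is given by
\begin{equation}\label{pairing}
(g,\xi_{2-k}f)=\{g,f^+\}:=\sum_{D,r}c_g(D,r)c_f(D,r).
\end{equation}
By \cite{BS}, Example~5.2, we have
\begin{equation}\label{norms}
(\theta_{1/2},\vartheta_1)=\frac{N+1}{12},\qquad \Big(\theta_{3/2},\frac{\theta_{3/2}}{\sqrt N}\Big)=\frac{N-1}{6}.
\end{equation}
We need two consequences of Serre duality, for series which are symmetric under $r\mapsto-r$. First, a polar part occurs in $M^!_{1/2,\rho}$ if and only if it pairs to zero with $S_{3/2,\bar\rho}$ (\cite{B2}, Theorem~3.1). Second, if $\vartheta\in M_{1/2,\rho}$ and a formal Laurent series $R$ satisfies $\{g,R\}=(g,\vartheta)$ for all $g\in M^!_{1/2,\rho}$, then $R$ is a mock modular form with shadow $\vartheta$ (\cite{LS}, Section~2.3).

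\subsection{Jacobi forms modulo $p$}
Put $y=e(z)$ and $\Theta_{N,r}=\sum_{b\equiv r\,(2N)}q^{b^2/4N}y^b$. The theta decomposition $h\mapsto\sum_rh_r\Theta_{N,r}$ turns the slash action of weight $k-1/2$ for $\bar\rho$ into the slash action on Jacobi forms of weight $k$ and index $N$ (see \cite{EZ}, Section~5). The \emph{discriminant} of a term $q^ny^r$ is $D=r^2-4Nn$, and the term is \emph{polar} if $D>0$.

Fix a prime $p$, and let $\cO$ be the integral closure of $\Z_{(p)}$ in $\C$. For $M\geq5$ prime to $p$, let $\pi:E\to Y$ be the universal elliptic curve with an embedding of $\mu_M$, over $\Z_{(p)}$. The curve $Y$ is smooth and affine, with geometrically connected fibres \cite{KM}. Let $\omega$ be the Hodge bundle and $\cL=\cO_E(2[0])\otimes\pi^*\omega^2$. This bundle is symmetric and trivialized along the zero section, so $[d]^*\cL=\cL^{d^2}$. For a $\Z_{(p)}$-algebra $R$ put
\[
J^!_{k,N}(M;R)=H^0(E_R,\cL^N\otimes\pi^*\omega^k),
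\]
compare \cite{Kr}. For $R=\C$ these are the weakly holomorphic Jacobi forms for $\Gamma_1(M)$. The section $1$ of $\cO_E(2[0])$ corresponds to $\phi_{-2,1}=y-2+y^{-1}+O(q)$, and $[d]^*$ corresponds to $U_d$.

The sheaf $\pi_*\cL^N$ is locally free and commutes with base change. As $Y$ is affine, every form over $\F_p$ lifts to $\Z_{(p)}$. Fourier expansions are obtained by evaluating on Tate curves, and the $q$-expansion principle \cite{Ka} applies. Thus a form is determined by its expansion at $\infty$, and a complex form is defined over $\Q$ or $\Z_{(p)}$ if this expansion is. If $\phi$ is defined over $\Z_{(p)}$, then $\phi|\gamma$ has coefficients in $\Z_{(p)}[e(1/M)]$ for all $\gamma\in\SL_2(\Z)$.

A form over $\F_p$ is called \emph{holomorphic} if it has no polar terms at any cusp. For a real Dirichlet character $\varepsilon$ modulo $M$, we let $\J_N(M,\varepsilon)$ be the space of holomorphic forms in $J^!_{1,N}(M;\F_p)$ on which $\Gamma_0(M)$ acts by $\varepsilon$. The \emph{support} of a form always refers to its expansion at $\infty$.

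For a prime $\ell\nmid M$, the Hecke operator $V_\ell$ of \cite{EZ}, Section~4, acts by
\begin{equation}\label{V}
\Big(\sum a(n,r)q^ny^r\Big)\Big|V_\ell=\sum\big(a(\ell n,r)+\varepsilon(\ell)a(n/\ell,r/\ell)\big)q^ny^r .
\end{equation}
At any other cusp it is given by a formula of the same shape in the expansions at two cusps. In weight one these formulas have no denominators, so $V_\ell$ maps $\J_N(M,\varepsilon)$ to $\J_{N\ell}(M,\varepsilon)$, also for $\ell=p$.

Given a prime $t\neq p$ and a set $X\subset\Z/t\Z$, the \emph{sieved form} $\phi^X$ is the sum of those terms of $\phi$ whose discriminant lies in $X$ modulo $t$.

\begin{Lemma}\label{sieve}
Let $\phi\in J^!_{1,N}(M;\C)$. Then $\phi^X\in J^!_{1,N}(Mt^2;\C)$, and its polar coefficients at all cusps are $\cO$-linear combinations of the polar coefficients of $\phi$ at the cusps. If $X$ is stable under multiplication by non-zero squares, then sieving commutes with $\Gamma_0(Mt^2)$, and so maps $\J_N(M,\varepsilon)$ to $\J_N(Mt^2,\varepsilon)$. The assertions on modularity and polar coefficients also hold, with $M=1$, for $\phi=\sum f_r\Theta_{N,r}$ with $f\in H_{1/2,\bar\rho}$.
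\end{Lemma}

\begin{proof}
We have $\phi^X=\sum_{u,v\,(t)}\alpha(u,v)\phi|\delta_{u,v}$, where $\delta_{u,v}(\tau,z)=(\tau+u/t,z+v/t)$ and
\[
\alpha(u,v)=t^{-2}\sum_{\substack{n,r\,(t)\\ r^2-4Nn\in X}}e\big(-(un+vr)/t\big)\in\cO .
\]
For $\gamma=\sm abcd\in\Gamma_0(Mt^2)$ the matrix $T^{u/t}\gamma T^{-d^2u/t}$ lies in $\Gamma_1(M)\gamma$. Together with the elliptic transformation law this gives $\phi|\delta_{u,v}|\gamma=\phi|\gamma|\delta_{d^2u,dv}$. Since $\alpha(d^2u,dv)=\alpha(u,v)$ whenever $d^2X=X$, the claims on modularity follow.

For arbitrary $\gamma\in\SL_2(\Z)$ write $T^{u/t}\gamma=\gamma'\beta$, with $\gamma'\in\SL_2(\Z)$ and $\beta\in\SL_2(\Z[1/t])$ upper triangular. Then $\phi|\delta_{u,v}|\gamma$ arises from $\phi|\gamma'$ by applying $\beta$ and an elliptic translation by a $t$-torsion point. Both operations multiply coefficients by units of $\cO$, preserve the sign of the discriminant, and respect the splitting into holomorphic and non-holomorphic parts.
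\end{proof}

\subsection{Borcherds products}\label{products}
We recall \cite{B1}, Theorem~13.3. Let $L$ be an even lattice of signature $(2,1)$, and let $F=\sum c_F(n,\delta)q^n\e_\delta\in M^!_{1/2,\rho_{L'/L}}$ be integral. There is a meromorphic modular form $\Psi(F)$ on $\H$ of weight $c_F(0,0)$ for the stabilizer of $L$ and $F$. Its multiplier system has finite order (see the correction to \cite{B2}). Its divisor on $\H$ is supported on the points $\lambda^\perp$ with $\lambda\in L'$ and $Q(\lambda)<0$, where its order is $\sum_{x>0,\,x\lambda\in L'}c_F(Q(x\lambda),x\lambda)$.

Let $\lambda_0\in L$ be primitive and isotropic, choose $\lambda_0'\in L'$ with $(\lambda_0,\lambda_0')=1$, and put $K=(L\cap\lambda_0^\perp)/\Z\lambda_0$. Near the cusp $\lambda_0$, the form $\Psi(F)$ is a non-zero multiple of
\begin{equation}\label{product}
e((\varrho,Z))\prod_{0<\lambda\in K'}\ \prod_{\delta}\big(1-e((\lambda,Z)+(\delta,\lambda_0'))\big)^{c_F(Q(\lambda),\delta)} .
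\end{equation}
Here $\delta$ runs through the classes in $L'/L$ which restrict to $\lambda$ on $L\cap\lambda_0^\perp$. The Weyl vector $\varrho$ depends linearly on the sums $\sum_\delta F_\delta$ over these sets of classes.

For integral $g\in M^!_{1/2,\rho}$ one obtains a form $\Psi(g)=q^{\varrho}\prod_{n\geq1}(1-q^n)^{c_g(n^2,n)}$ for the extension of $\Gamma_0(N)$ by the Fricke involution. Its order at $w\in\H$ is the sum of the $c_g(b^2-4Nac,b)$ over the positive definite forms $[Na,b,c]$, with $a,b,c\in\Z$, which vanish at $w$. In the local parameter at the cusp $1/c$ its order is
\begin{equation}\label{weyl}
\ord_{1/c}\Psi(g)=\tfrac12(g,\vartheta_c).
\end{equation}
This is the Weyl vector of \cite{BS}, Section~5, divided by $d_c$, since at this cusp $K$ has discriminant $2N/d_c^2$. For $g=\theta_{1/2}$ the product is $\eta(w)\eta(Nw)$, so
\begin{equation}\label{thetapair}
(\theta_{1/2},\vartheta_c)=\frac{c+N/c}{12d_c}.
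\end{equation}

\section{Jacobi forms of weight one modulo $p$}

In this section we prove the following vanishing theorem. The prime $p$ may divide $2N$.

\begin{Theorem}\label{vanishing}
Let $\phi\in\J_N(M,\varepsilon)$. If $D<0$ and $\Q(\sqrt D)$ is ramified at some prime not dividing $M$, then all coefficients of $\phi$ of discriminant $D$ vanish.
\end{Theorem}

We first show how to lower the index.

\begin{Lemma}\label{nonpositive}
A holomorphic form $\phi\in J^!_{k,N}(M;\F_p)$ of weight $k\leq0$ vanishes.
\end{Lemma}

\begin{proof}
Let $m\nmid2pNM$ be a prime, and let $P$ be a section of order $m$ over a connected finite \'etale cover of $Y_{\bar\F_p}$. Since $P^*\cL^{m^2}=P^*[m]^*\cL$ is trivial, $(P^*\phi)^{m^2}$ is a modular form of weight $km^2$. Up to roots of unity, its expansions are the $m^2$-th powers of series $q^{N\alpha^2}(\phi|\gamma)(\tau,\alpha\tau+\beta)$ with $\alpha,\beta\in\frac1m\Z$. The exponents $n+r\alpha+N\alpha^2$ are non-negative because $r^2\leq4Nn$, and they are positive for $\alpha=1/m$. A holomorphic modular form of non-positive weight which vanishes at a cusp is zero. Hence $\phi$ vanishes at the point $q^{1/m}$ of the Tate curve for infinitely many $m$, and $\phi=0$.
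\end{proof}

The next lemma is modelled on Lemma~3.1 of Skoruppa and Zagier \cite{SZ}. The case $\ell=p$ needs a different argument, which uses that the weight is one.

\begin{Lemma}\label{descent}
Let $\ell\nmid M$ be a prime, possibly equal to $p$. Let $\phi\in\J_N(M,\varepsilon)$ be supported on discriminants divisible by $\ell$.
\begin{enumerate}
\item If $\ell^2\mid N$, then $\phi=\phi'|U_\ell$ for some $\phi'\in\J_{N/\ell^2}(M,\varepsilon)$.
\item If $\ell\,\|\,N$, then $\phi=0$.
\item If $\ell\nmid N$, then $\phi|V_\ell=0$, and $\phi$ is supported on $D=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\phi=\sum a(n,r)q^ny^r$. If $\ell\mid N$, the hypothesis says that $a(n,r)=0$ for $\ell\nmid r$.

(1) We work over $Y_{\F_p}$. Since $\cL^N=[\ell]^*\cL^{N/\ell^2}$, the group scheme $E[\ell]$ acts on $\cV=\pi_*\cL^N\otimes\omega$. By faithfully flat descent, $U_\ell$ identifies $\pi_*\cL^{N/\ell^2}\otimes\omega$ with the invariants. On a Tate curve, $\zeta\in\mu_\ell$ acts by $y\mapsto\zeta y$, and the point $q^{1/\ell}$ acts by the elliptic translation by $\tau/\ell$, which preserves discriminants. It suffices to show that $\phi$ is invariant under $E[\ell]$, because $\phi'$ then inherits holomorphy and the character. By hypothesis, $\phi$ is invariant under $\mu_\ell$ on the Tate curve at $\infty$.

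If $\ell\neq p$, the stabilizer of $\phi$ in the geometric generic fibre of $E[\ell]$ is non-trivial and stable under the monodromy group $\SL_2(\F_\ell)$. So it is all of $E[\ell]$.

Let $\ell=p$, and let $G\subset E[p]$ be the kernel of Frobenius. It restricts to $\mu_p$ on the Tate curve, so $\phi$ is $G$-invariant at the generic point, and hence everywhere. The quotient $E[p]/G$ is Cartier dual to $G$. Therefore $\cV^G$ is a module over the coordinate algebra of $G$, and $\cV^{E[p]}$ is the subsheaf killed by its augmentation ideal $I$. We have $I^p=0$ and $I^i/I^{i+1}=\omega^i$ for $0\leq i<p$. Assume $\phi\neq0$, and let $i$ be maximal with $I^i\phi\neq0$. Then $x\mapsto x\phi$ is a non-zero map $\omega^i\to\cV^{E[p]}$, that is, a non-zero Jacobi form $\psi$ of weight $1-i$ and index $N/p^2$.

At every cusp, $I$ is generated by $\zeta-1$, where $\zeta$ is the coordinate on $\mu_p$. The class of $\zeta-1$ in $I/I^2$ is the canonical differential, and $\zeta$ acts as the translation $\delta$ by a generator of $E[p]/\mu_p$. So the expansion of $\psi|U_p$ at this cusp is $(\delta-1)^i$ applied to that of $\phi$, and it has no polar terms. Lemma~\ref{nonpositive} now gives $i=0$, as required.

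(2) By \eqref{V}, part (1) applies to $\phi|V_\ell$. Hence
\[
a(\ell n,\ell r)+\varepsilon(\ell)a(n/\ell,r)
\]
is the coefficient of $q^ny^r$ in a form of index $N'=N/\ell$. It is thus invariant under $(n,r)\mapsto(n+r+N',r+2N')$. The first summand is invariant, so the second is as well. If the second is non-zero, then $\ell$ divides $n$ and $r$. But then $\ell\nmid n+r+N'$, which contradicts the invariance. So $\phi=0$.

(3) By \eqref{V}, part (2) applies to $\phi|V_\ell$, which therefore vanishes. Suppose that $a(n,r)\neq0$, with $D=r^2-4Nn\neq0$ and $|D|$ minimal. After an elliptic transformation we may assume $\ell\mid n$. Indeed, for odd $\ell$ we can arrange $\ell\mid r$. For $\ell=2$ the integer $r$ is even, and $(n,r)\mapsto(n+r+N,r+2N)$ changes the parity of $n$. By \eqref{V} and minimality, the coefficient of $q^{n/\ell}y^r$ in $\phi|V_\ell$ is $a(n,r)$. This is a contradiction.
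\end{proof}

The discriminants prime to $p$ are treated by extracting a $p$-th root of a Borcherds product.

\begin{Lemma}\label{root}
Let $M'\geq3$, and let $\ell\nmid pM'$ be a prime. Let $\Psi$ be a meromorphic function on $\H$ which transforms under $\Gamma(M')$ with a character of finite order, has finite non-zero values at all cusps, and has a divisor divisible by $p$. Suppose that $\Psi\in1+q\cO_K[[q]]$ for a number field $K$, and that $\Psi\equiv1$ modulo a prime $\mathfrak l$ above $\ell$. Then $q\frac{d}{dq}\log\Psi$ has coefficients in $p\cO_K$.
\end{Lemma}

\begin{proof}
Write $\Psi=\Phi^p$ with $\Phi=1+O(q)$ meromorphic on $\H$. Then $\Phi$ also has a character of finite order. Replacing $\Psi$ by a power with exponent prime to $p$, we may assume that $u=\Phi^{p^s}$ is a rational function on $X(M')$ for some $s\geq1$. Its divisor is $p^sZ$ for a divisor $Z$. We enlarge $K$ so that the curve, the function $u$ and the points of $Z$ are defined over $K$.

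The curve $X(M')$ has good reduction at $\mathfrak l$, and the $q$-expansion shows that $u$ reduces to the constant $1$. So $Z$ reduces to the zero divisor. Reduction is injective on the torsion of order prime to $\ell$ in the Jacobian. Hence $Z$ is principal, and $\Phi$ is a rational function on $X(M')$ over $K$.

Thus $\Phi$ is a quotient of two modular forms with bounded denominators. For each prime $\mathfrak p\mid p$ it lies in the fraction field of the normal ring $\cO_{K,\mathfrak p}[[q^{1/M'}]]$. As $\Phi^p$ is a unit of this ring, so is $\Phi$. Now use $d\log\Psi=p\,d\log\Phi$.
\end{proof}

\begin{Proposition}\label{generic}
Let $\phi\in\J_N(M,\varepsilon)$, and let $D<0$ be prime to $p$. If $\ord_\ell D$ is odd for some prime $\ell\nmid2pNM$, then all coefficients of $\phi$ of discriminant $D$ vanish.
\end{Proposition}

\begin{proof}
Lift $\phi$ to $\Z_{(p)}$, and let $h=\sum c(D',r)q^{-D'/4N}\e_r$ be the vector of theta components of the lift. It transforms under $\Gamma_1(M)$ with $\rho_A$, where $A=(\Z/2N\Z,-r^2/4N)$. Fix $r$ with $r^2\equiv D\ (4N)$. Write $|D|=\ell^{2j+1}D_1$ with $\ell\nmid D_1$, and put $\kappa=ND_1$ and $m_0=\ell^jD_1$. We enlarge $M$, keeping it prime to $p\ell$, so that it is divisible by the prime-to-$p$ part of $4\kappa$. Consider the lattice
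\[
L=\Z^3,\qquad Q(x)=\ell(\kappa x_2^2-Mx_1x_3).
\]
Its discriminant group is the orthogonal sum of
\[
C=\ell^{-1}L/L,\qquad B=\{(0,m/2\kappa,0)\},\qquad H=\{(a/M,0,b/M)\},
\]
where $m,a,b$ are integers. We induce $h$ to a form for $B\oplus H$, in the manner of \cite{S}, and then twist by a genus character on $C$, in the manner of \cite{AE,BO}.

\emph{The induced form.} The vector $\nu=(0,m_0/2\kappa,0)$ has $Q(\nu)=|D|/4N\equiv-r^2/4N$ modulo $\Z$. Split $A=A_p\oplus A^p$ and $B=B_p\oplus B^p$ into $p$-parts and prime-to-$p$ parts. Both $A_p$ and $B_p$ are cyclic of the same order. Since $p\nmid D$, they are generated by $r_p$ and $\nu_p$, and we identify them by the isometry $r_p\mapsto\nu_p$. Let $P:\C[A^p]\to\C[B^p]$ send $\e_{r^p}$ to $\e_{\nu^p}$ and the other basis vectors to $0$. It commutes with $T$. The modules $A^p$ and $B^p$ have levels dividing $M$ and signatures of the same parity, so the preimage of $\Gamma(M)$ acts on both by the same scalars (see \cite{BSt}, Section~2). Therefore $g=(1\otimes P)h$ transforms under $\Gamma_1(M)$ with $\rho_B$, and $g_\nu=h_r$. For $\gamma\in\Mp_2(\Z)$ we have
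\begin{equation}\label{cusps}
g|_{\rho_B}\gamma=\big(1\otimes\rho_{B^p}(\gamma)^{-1}P\rho_{A^p}(\gamma)\big)(h|_{\rho_A}\gamma),
\end{equation}
and the matrix on the right has entries in $\cO$.

Let $\ell\bar\ell\equiv1\ (M)$, and put $v_{(b,d)}=\sum_{a\,(M)}e(ad/M)\e_{(a/M,0,\bar\ell b/M)}$. One checks on $S$ and $T$ that $\rho_H(\gamma)^{-1}v_x=v_{x\gamma}$. Hence
\[
F=\sum_{\gamma\in\Gamma_1(M)\backslash\SL_2(\Z)}(g|_{\rho_B}\gamma)\otimes v_{(0,-1)\gamma}
\]
lies in $M^!_{1/2,\rho_{B\oplus H}}$. For any $G$ in this space let $c_G(m,b)$ be the coefficient of $q^{\ell m^2/4\kappa}$ in the component $(b/M,m/2\kappa,0)$, and define
\[
\Omega(G)=\sum_{md=m_0}m\sum_{a\,(\ell)}\sum_{b\,(M)}\leg a\ell e\Big(\frac{ad}{\ell}+\frac{bd}{M}\Big)c_G(m,b).
\]
The sum over $a$ vanishes if $\ell\mid d$. For $G=F$ the sum over $b$ vanishes if $(d,M)>1$. Since $D_1\mid M$, only $d=1$ remains, and
\[
\Omega(F)=m_0M\,c(D,r)\sum_{a\,(\ell)}\leg a\ell e(a/\ell)
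\]
is $c(D,r)$ times a unit of $\cO$.

By \eqref{cusps}, $F$ has coefficients in $\Z_{(p)}[\zeta]$ for some root of unity $\zeta$, and its polar coefficients are divisible by $p$. Expand $F$ in a $\Z_{(p)}$-basis of this ring. By \cite{M} the coordinates are modular and have bounded denominators. It therefore suffices to prove $\Omega(G)\in p\cO$ for every integral $G$ whose polar part is divisible by $p$.

\emph{The twisted product.} Identify $x\in L$ with the binary form $\kappa Mx_3X^2+2\kappa x_2XY+x_1Y^2$. This identifies $C$ with the space of binary quadratic forms over $\F_\ell$. Let $\chi$ be the function on $C$ which equals $\leg\alpha\ell$ on $\alpha$ times the square of a non-zero linear form, and which vanishes elsewhere. As a vector in $\C[C]$ it is fixed by $T$. Summing over each isotropic line, we find that its Fourier transform at $x$ is a constant multiple of
\[
\sum_{(X:Y)\in\mathbb P^1(\F_\ell)}\leg{x(X,Y)}{\ell}=\ell\chi(x).
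\]
So $\chi$ spans a one-dimensional representation. This is trivial because the conjugates of $T$ generate $\Mp_2(\Z)$. Thus $\chi\otimes G$ is an integral form for $L'/L$. At the cusp $(1,0,0)$ its Borcherds product \eqref{product} is, up to a constant,
\[
\Psi(w)=\prod_{m\geq1}\prod_{a\,(\ell)}\prod_{b\,(M)}\Big(1-e\Big(mw+\frac a\ell+\frac bM\Big)\Big)^{\leg a\ell c_G(m,b)} .
\]
Here $w\in\H$ is the coordinate in which $x^\perp$ is the root of the binary form $x$.

The Weyl vectors vanish at all cusps. Indeed, on the orthogonal complement of an isotropic line in $C$, the function $\chi$ is supported on that line, and its sum over the line is zero. The weight is zero since $\chi(0)=0$, and the divisor is divisible by $p$. The group $\Gamma(M')$ with $M'=(2\kappa M)^2$ preserves $L$ and $\chi$ and acts trivially on $B\oplus H$, and $\ell\nmid M'$. Finally, $\Psi\equiv1$ modulo each prime above $\ell$, because there $e(a/\ell)\equiv1$, and $\sum_a\leg a\ell=0$. So Lemma~\ref{root} applies. The coefficient of $e(m_0w)$ in the logarithmic derivative of $\Psi$ is $-\Omega(G)$, and the proposition follows.
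\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Take a counterexample with $N$ minimal, where $M$ is allowed to vary. So $\phi$ has a non-zero coefficient of discriminant $D_0<0$, and a prime $\ell\nmid M$ ramifies in $\Q(\sqrt{D_0})$. Let $\mathcal E$ be the finite set of imaginary quadratic fields unramified outside $2pNM$. If the support of $\phi$ contains a negative discriminant whose field is not in $\mathcal E$, we choose $D_0$ to be such a discriminant.

For every field in $\mathcal E$ other than $\Q(\sqrt{D_0})$, of discriminant $\Delta$, choose a prime $t\nmid2pD_0\Delta$ with $\leg\Delta t\neq\leg{D_0}t$, and sieve by the condition $\leg Dt=\leg{D_0}t$. We obtain a form $\phi^*\in\J_N(M^*,\varepsilon)$ with $M^*$ prime to $p\ell$. Its support contains $D_0$, and contains no discriminant from the other fields in $\mathcal E$.

If $\Q(\sqrt{D_0})\notin\mathcal E$, then Proposition~\ref{generic}, applied to $\phi$, shows that all discriminants in the support of $\phi^*$ are divisible by $p$. Otherwise they all belong to the field $\Q(\sqrt{D_0})$ or vanish, so they are divisible by $\ell$. Lemma~\ref{descent}, applied at $p$ or at $\ell$, gives a counterexample of index $N/p^2$ or $N/\ell^2$. This contradicts minimality.
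\end{proof}

\section{Integrality results for mock theta functions}

We now come to the main result.

\begin{Theorem}\label{main}
Let $f\in H_{1/2,\bar\rho}$, and suppose that $\xi_{1/2}f$ lies in the space of unary theta functions. Let $\Lambda\subset\C$ be the additive group generated by the polar coefficients of $f^+$. Then
\[
c_f(D,r)\in\Lambda\quad\text{for all }D\neq0,\qquad\text{and}\qquad 2c_f(0,r)\in\Lambda .
\]
In particular, if the principal part of $f$ is defined over a subring of $\C$, then so is $f^+$.
\end{Theorem}

For a weakly holomorphic modular function $F$ for $\Gamma_0(N)$, let $\tr^\pm_F(D,r)$ be the traces of \cite{BS}, Section~2.3. They are the sums of the values $F(z_Q)$, divided by the orders of the stabilizers in $\Gamma_0(N)/\{\pm1\}$, over the classes of positive or negative definite forms $Q=[Na,b,c]$ of discriminant $D$ with $b\equiv r\ (2N)$. Let $W_c$ denote the Atkin-Lehner involutions.

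\begin{Corollary}\label{traces}
Suppose that $F$ has poles only at the cusps $W_c\infty$ with $c\,\|\,N$, which is automatic for square free $N$. If all $F|W_c$ have integral polar parts, then
\begin{equation}\label{millson}
\frac{i}{\sqrt{|D|}}\big(\tr^+_F(D,r)-\tr^-_F(D,r)\big)
\end{equation}
is an integer for all $D<0$ with $D\equiv r^2\ (4N)$.
\end{Corollary}

\begin{proof}
Let $a_c(n)$ be the coefficients of $F|W_c$. By \cite{AS}, Theorem~5.1, in the normalization of \cite{BS}, Theorem~4.3, the numbers \eqref{millson} are the coefficients of the Millson lift of $F$. This lift lies in $H_{1/2,\bar\rho}$, has a unary theta shadow, and has the polar part
\[
\sum_{c\|N}\sum_{b,n>0}a_c(-bn)q^{-b^2/4N}(\e_{\sigma_c(b)}-\e_{-\sigma_c(b)}).\qedhere
\]
\end{proof}

\begin{Example}\label{eight}
Theorem~4.5 of \cite{BS} shows that $6t$ times \eqref{millson} is an integer, where $t$ is the conductor of $D$, if $F$ has coefficients in $\Z$ at $\infty$ and in $\Z[e(1/N)]$ at all cusps. For square free $N$ the corollary removes the factor $6t$. For general $N$ this is impossible. Let $N=8$ and $F=16\,\eta(2z)^4\eta(8z)^8/\eta(4z)^{12}$. Up to roots of unity, its leading coefficients at the cusps $\infty,0,\frac12,\frac14$ are $16,4,4,1$, so $F$ satisfies these hypotheses. For $(D,r)=(-28,2)$ the only positive definite class is that of $[8,2,1]$. The value of $F$ at its root is an integer of $\Q(\sqrt{-7})$. Numerically it is $1.500-1.323i$, so it equals $(3-\sqrt{-7})/2$. Hence \eqref{millson} equals $1/2$.
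\end{Example}

To treat the constant terms we expand a sieved form at another cusp. Arguments of this kind go back to Bruinier \cite{Br}.

\begin{Lemma}\label{othercusp}
Let $h$ lie in $H_{1/2,\rho}$ or $H_{1/2,\bar\rho}$. Let $t\nmid2N$ be a prime, let $a$ be a quadratic non-residue modulo $t$, and let $h_a$ be the sum of the terms of $h$ with $D\equiv a\ (t)$. Let $\gamma=ST^{-4N}S^{-1}$. Then the coefficient of index $(D,r)$ in the holomorphic part of $h_a|\gamma$ is
\[
t^{-1}\big(c_h(D,r)-c_h(t^2D,tr)\big).
\]
\end{Lemma}

\begin{proof}
Consider $\rho$ first. Then $h_a=t^{-1}\sum_{u\,(t)}e(-au/t)\,h|T^{4Nu/t}$. As $\rho(\gamma)=1$, the term $u=0$ contributes $t^{-1}c_h(D,r)$. For $u\not\equiv0$ choose $b\equiv0\ (4N)$ with $b(t+16N^2u)\equiv4Nu\ (t^2)$. Then
\[
T^{4Nu/t}\sm10{4N}1=\gamma_u\sm{1/t}{b/t}0t,\qquad\gamma_u\in\SL_2(\Z),\quad\gamma_u\equiv\sm t00{t^{-1}}\ (4N).
\]
The operator $\rho(\gamma_u)$ is a root of unity times the permutation $\e_{tr}\mapsto\e_r$. So the $r$-th component of $h|T^{4Nu/t}|\gamma$ is a constant times $h_{tr}((\tau+b)/t^2)$. Since $4N\mid b$, the coefficient in question is $t^{-1}(c_h(D,r)+\lambda c_h(t^2D,tr))$, with $\lambda$ independent of $h$, $D$ and $r$. For $h=\theta_{1/2}$ we have $h_a=0$, so $\lambda=-1$. Passing to $\bar\rho$ conjugates all the constants and gives $\bar\lambda=-1$.
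\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The form $f$ is determined by its polar part. Indeed, if the polar part vanishes, then the cusp form $\xi_{1/2}f$ has norm zero by \eqref{pairing}, so $f\in M_{1/2,\bar\rho}=\{0\}$. By \cite{BS}, Theorems~4.3 and~4.5, and \cite{M}, the space of all $f^+$ as in the theorem is spanned by series with rational coefficients. It is therefore stable under applying a $\Q$-linear map $\C\to\Q$ to the coefficients. Using such maps dual to a $\Z$-basis of $\Lambda$, we reduce to the case that $f^+$ is rational and its polar part is integral. We then have to prove the claims with $\Z$ in place of $\Lambda$.

Fix a prime $p$ and a discriminant $D_0<0$. Choose a prime $t\nmid2pN$ with $\leg{D_0}t=-1$, and let $\phi$ be obtained from $\sum f_r\Theta_{N,r}$ by sieving to the non-residues modulo $t$. The non-holomorphic part of $f$ is supported on square discriminants, so it is removed. By Lemma~\ref{sieve}, $\phi$ is a weakly holomorphic Jacobi form for $\Gamma_0(t^2)$, defined over $\Q$, whose polar coefficients at all cusps lie in $\cO$.

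Suppose that $\phi$ is not $p$-integral. Then for some $s\geq1$ the form $p^s\phi$ reduces to a non-zero element of $\J_N(t^2,1)$. Every discriminant $D$ in its support is negative and prime to $t$, so some prime other than $t$ ramifies in $\Q(\sqrt D)$. This contradicts Theorem~\ref{vanishing}. Hence $c_f(D_0,r)\in\Z_{(p)}$. As $p$ was arbitrary, all non-constant coefficients are integers.

Finally, given $p$, take a prime $t\equiv-1\ (2N)$ with $t\neq p$, and a non-residue $a$ modulo $t$. The Jacobi form attached to $f_a$ is weakly holomorphic for $\Gamma_1(t^2)$ and integral, so its expansions at all cusps have coefficients in $\cO$. By Lemma~\ref{othercusp}, $c_f(0,r)-c_f(0,-r)=2c_f(0,r)$ is $p$-integral.
\end{proof}

\section{Optimal denominators}

\begin{Theorem}\label{optimal}
Let $a\in\Z$.
\begin{enumerate}
\item There is an $f\in H_{1/2,\bar\rho}$ with $f^+$ integral and $\xi_{1/2}f=\frac{a}{\sqrt N}\theta_{3/2}$ if and only if $12\mid a(N-1)$.
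\item There is an $f\in H_{3/2,\bar\rho}$ with $f^+$ integral and $\xi_{3/2}f=\frac{a\sqrt N}{4\pi}\theta_{1/2}$ if and only if $12\mid a(N+1)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof inserts Gritsenko's integral weak Jacobi forms \cite{G} into the construction of Zwegers \cite{Z} and of Dabholkar, Murthy and Zagier \cite{DMZ}. Jin and Jo (\cite{JJ}, Theorem~4.1) use the same method for the shadows attached to $k$-ranks of partitions.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{optimal}]
If $f^+$ is integral, then $\{\theta_{3/2},f^+\}$ is even in the first case, since the terms for $r$ and $-r$ agree, and $\{\theta_{1/2},f^+\}$ is an integer in the second. So the conditions are necessary by \eqref{pairing} and \eqref{norms}.

The integral weak Jacobi forms $\phi_{0,1},\dots,\phi_{0,4}$ of \cite{G} have weight $0$, indices $1,\dots,4$, and the values $12,6,4,3$ at $z=0$. In a given index $m$, consider the two forms $\phi_{0,4}^j\phi_{0,i}$ with $0\leq i\leq3$ and $\phi_{0,3}^j\phi_{0,i}$ with $0\leq i\leq2$, where $\phi_{0,0}=1$. The greatest common divisor of their values is $12/(12,m)$. So if $12\mid am$, there is an integral weak Jacobi form $\varphi_m$ of weight $0$ and index $m$ with value $a$. Since $M_2(\SL_2(\Z))=\{0\}$, its Taylor expansion in $Z=2\pi iz$ begins
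\[
\varphi_m=a\Big(1+\frac{m}{12}E_2Z^2+\dots\Big).
\]
Consider the Appell-Lerch sums
\[
\cA_{1,N}=\sum_{s\in\Z}q^{Ns^2}y^{2Ns}\frac{q^sy+1}{q^sy-1},\qquad\cA_{2,N}=\sum_{s\in\Z}q^{Ns^2}y^{2Ns}\frac{q^sy}{(1-q^sy)^2}.
\]
Here $\cA_{1,1}=\phi_{-1,2}/\phi_{-2,1}$ is a meromorphic Jacobi form of weight and index $1$. The functions
\begin{equation}\label{finite}
\cA_{1,1}\varphi_{N-1}-a\cA_{1,N}\qquad\text{and}\qquad\varphi_{N+1}/\phi_{-2,1}-a\cA_{2,N}
\end{equation}
are holomorphic, and are the finite parts of meromorphic Jacobi forms of index $N$ and weights $1$ and $2$. By \cite{DMZ}, Sections~8 and~9.1, their theta components form mock modular forms $f^+$ for $\bar\rho$ whose shadows are multiples of $\theta_{3/2}$ and $\theta_{1/2}$. Expanding in $|q|<|y|<1$ shows that they are integral.

The $q^0$-terms of \eqref{finite} are $\frac{a(N-1)}6Z+O(Z^3)$ and $\frac{a(N+1)}{12}+O(Z^2)$. These leading coefficients are $\{\theta_{3/2},f^+\}$ and $\{\theta_{1/2},f^+\}$, so the shadows are the stated ones by \eqref{norms}.
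\end{proof}

\begin{Example}\label{nine}
The factor $2$ in Theorem~\ref{main} cannot be removed. Let $N=9$ and $\varphi_8=\phi_{0,2}^2\phi_{0,4}-\phi_{0,2}\phi_{0,3}^2-\phi_{0,4}^2$, which has the value $a=3$. Write $[k]=y^k+y^{-k}$. Modulo $(2,q^2)$ we have
\[
\phi_{0,2}\equiv[1]+q([3]+[1]),\qquad\phi_{0,3}\equiv[1],\qquad\phi_{0,4}\equiv[1]+1+q([4]+[3]+[1]).
\]
Hence $\varphi_8\equiv1+q([6]+[2])$, while $\cA_{1,1}\equiv1+q[2]$ and $\cA_{1,9}\equiv1$. So the first function in \eqref{finite} is congruent to $q[6]$. All its polar coefficients occur at $q^0$ and $q^1$, and they are even. Thus $f/2$ has an integral polar part, and its coefficient of index $(0,6)$ lies in $\frac12+\Z$.
\end{Example}

\section{Weyl vectors and integrality in weight $3/2$}

\begin{Theorem}\label{threehalves}
Let $\vartheta=\sum_{c\mid N}a_c\vartheta_c$ with $a_c\in\Z$.
\begin{enumerate}
\item If $f\in H_{3/2,\bar\rho}$ has shadow $\vartheta$ and an integral principal part, then there is a cusp form $f'\in S_{3/2,\bar\rho}$ such that $f^+-f'$ is integral.
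\item Such an $f$ exists if and only if $\sum_{c\mid N}a_c(c+N/c)/d_c\equiv0\ (12)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The first part is false without a condition on the shadow. Let $N=19$, so that $S_{3/2,\bar\rho}=\{0\}$. The Kudla-Millson lift \cite{BF} of the constant $-3/10$ has principal part $\e_0$ and shadow $\frac35\vartheta_1$, and its coefficient of index $(-8,12)$ is $-3/5$. We do not claim that every integral mock modular form has a shadow with integral $a_c$.
\end{Remark}

The proof is by duality. We call a series for $\rho$ \emph{admissible} if it is integral, symmetric under $r\mapsto-r$, and has even coefficients in the components $r=0$ and $r=N$. The admissible Laurent polynomials have the basis $q^n(\e_r+\e_{-r})$. So the integer valued linear forms on them are the maps $\frac12\{\cdot,R\}$, with $R$ an integral symmetric formal series.

\begin{Lemma}\label{parity}
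Let $g\in M^!_{1/2,\rho}$ be integral, and suppose that the components $g_0$ and $g_N$ have even polar parts. Then $g_0$ and $g_N$ are constant modulo $2$, and $g-\theta$ is admissible for some $\theta\in M_{1/2,\rho}$.
\end{Lemma}

\begin{proof}
The components at $(0,N)$ of $\theta_{1/2}$ are congruent to $(1,0)$. If $4\mid N$, those of $\theta^{(2)}_{1/2}$ are congruent to $(1,1)$, and otherwise $g_N$ has no constant term. So we may assume that $g_0$ and $g_N$ have positive order modulo $2$, and we must show that they are even.

Let $\varphi=\sum u_r\Theta_{N,r}$ be an integral weak Jacobi form of even weight $k$. Then $\sum g_ru_r$ is an integral weakly holomorphic form of level one and weight $k$. By Sturm's bound it is even if its order modulo $2$ exceeds $k/12$. Combining the terms for $r$ and $-r$, we find modulo $2$
\[
\sum g_ru_r\equiv g_0u_0+g_Nu_N,\qquad u_0\equiv\varphi(\tau,0),\qquad u_N\equiv q^{N/4}\varphi(\tau,\tau/2).
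\]
Write $N=4j+i$ with $1\leq i\leq4$, and take $\varphi=\phi_{0,4}^j\phi_{-2,1}^i$. Then $k<0$, $u_0\equiv0$ and $u_N\equiv q^{-i/4}(1+O(q))$. The order of $g_N$ modulo $2$ is at least $i/4$, so $g_N\equiv0$. Next take for $\varphi$ the Jacobi theta series of the $E_8$ lattice along a vector $v$ with $Q(v)=N$. Then $k=4$ and $u_0\equiv E_4\equiv1$, so $g_0\equiv0$.
\end{proof}

\begin{Proposition}\label{dual}
If $g\in M^!_{1/2,\rho}$ has an integral polar part, then $g-\theta$ is integral for some $\theta\in M_{1/2,\rho}$. If the polar part is admissible, then $g-\theta$ can be chosen admissible.
\end{Proposition}

\begin{proof}
The second claim follows from the first and Lemma~\ref{parity}. By \cite{M} we may assume that $g$ is rational with bounded denominators. By induction on the denominator it suffices to prove the following: if $g$ is integral and its polar part is divisible by a prime $p$, then $g$ is congruent modulo $p$ to an integral form in $M_{1/2,\rho}$.

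\emph{The support.} Choose a prime $s\equiv-1\ (4N)$ with $s>\max(p,3)$, and put
\[
\phi_g=\sum_{r\,(2N)}g_r\,\Theta_{Ns,sr}.
\]
We have $\bar\rho_{Ns}=\rho_N\otimes\rho'$, where $\rho'$ is the Weil representation of a module of order $s$. The vector of theta components of $\phi_g$ is $g\otimes\e_0$. The matrices $\rho'(\gamma)$ are invertible over $\cO$, and $\Gamma_0(s)$ acts on $\e_0$ by $\varepsilon=\leg\cdot s$. So $\phi_g$ reduces to an element of $\J_{Ns}(s,\varepsilon)$. The coefficient $c_g(D,r)$ occurs in it with discriminant $-sD$. By Theorem~\ref{vanishing}, $g$ is supported modulo $p$ on squares $D$.

For a prime $t\nmid2pNs$ and a non-residue $a$ modulo $t$ we therefore have $g_a\equiv0$. The $q$-expansion principle, applied to the corresponding sieve of $\phi_g$, gives $g_a|\gamma\equiv0$ for all $\gamma$. Since $s$ can be varied, Lemma~\ref{othercusp} yields
\begin{equation}\label{periodic}
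c_g(t^2D,tr)\equiv c_g(D,r)\pmod p\qquad\text{for all primes }t\nmid2pN .
\end{equation}

\emph{The non-constant terms.} Let $\mathcal T$ be the group generated by the $\theta^{(c)}_{1/2}$ and, if $N$ is a square, by $\theta^*=\frac12\theta^{(\sqrt N)}_{1/2}$. For $\theta\in\mathcal T$ the non-constant coefficients of $g'=g-\theta$ are integers. Modulo $p$ they are supported on squares and satisfy \eqref{periodic}. Suppose that they do not all vanish modulo $p$. Let $\ell_1,\dots,\ell_k=p$ be the primes dividing $2pN$. Among the $d\geq1$ with $c_{g'}(d^2,\cdot)\not\equiv0$, choose one for which $(\ord_{\ell_1}d,\dots,\ord_{\ell_k}d)$ is lexicographically minimal. By \eqref{periodic} we may assume that $d$ has no other prime factors.

Sieve $\phi_{g'}$ by the condition $t\nmid D$ for one prime $t\nmid2pNs$. This removes the constant terms of $g'$, and the result reduces to an element of $\J_{Ns}(st^2,\varepsilon)$. For $i=1,\dots,k$ in turn, apply Lemma~\ref{descent} at $\ell_i$ exactly $\ord_{\ell_i}d$ times, and then, if $i<k$, sieve by $\ell_i\nmid D$. By the minimality of $d$ the hypothesis of the lemma holds at each step. We are always in its first case, because the coefficients $c_{g'}(d^2,\cdot)$ survive. It follows that $d^2\mid N$. It also follows that $c_{g'}(d^2,r)$, modulo $p$, vanishes unless $r=dr_1$, and then depends only on $r_1$ modulo $2N/d^2$.

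This function of $r_1$ is even. It is supported on the solutions of $r_1^2\equiv1\ (4N/d^2)$, which are the images of $1$ under the Atkin-Lehner involutions. So we can cancel it by subtracting an integral combination of the $\theta^{(c)}_{1/2}$ with $d_c=d$, or a multiple of $\theta^*$ if $d^2=N$. These series are supported on the squares of multiples of $d$, so the minimal $d$ increases lexicographically. Since always $d^2\mid N$, the process ends with a $\theta\in\mathcal T$ such that all non-constant coefficients of $g-\theta$ are divisible by $p$.

We may take $\theta$ integral. For odd $p$, replace it by $(p+1)\theta$. For $p=2$, the $0$-th components of $g$ and of all $\theta^{(c)}_{1/2}$ are constant modulo $2$ by Lemma~\ref{parity}, whereas $\theta^*_0=\frac12+q+\dots$. So $\theta^*$ occurs in $\theta$ with even multiplicity.

\emph{The constant terms.} The reduction of $\phi_{g-\theta}$ is now supported on $D=0$. Suppose that it is non-zero. Applying Lemma~\ref{descent} at the primes dividing $N$, we find that $N=d^2$ and that this reduction is $\alpha\Theta_{s,0}|U_d$, with $\alpha\Theta_{s,0}\in\J_s(s,\varepsilon)$. For a prime $\ell$ with $\varepsilon(\ell)=1$, the constant term of $\alpha\Theta_{s,0}|V_\ell$ is $2\alpha$, and it vanishes by part (3) of the lemma. So $p=2$ and $g-\theta\equiv\theta^{(d)}_{1/2}$.
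\end{proof}

Next we show that the Weyl vectors of an admissible form agree modulo $\Z$ with those of an even multiple of $\theta_{1/2}$.

\begin{Proposition}\label{weylvectors}
For every admissible $g\in M^!_{1/2,\rho}$ there is an $m\in\Z$ such that $(g-2m\theta_{1/2},\vartheta_c)\in2\Z$ for all $c\mid N$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{optimal} and \eqref{pairing}, the order $\frac12(g,\vartheta_1)$ of $\Psi(g)$ at $\infty$ lies in $\frac{(12,N+1)}{12}\Z$. The order of $\Psi(2\theta_{1/2})$ is $\frac{N+1}{12}$. After subtracting a multiple of $2\theta_{1/2}$ we may thus assume that $\Psi(g)\in\Z((q))$. Its weight $k=c_g(0,0)$ is even. By \eqref{weyl} it suffices to show that its character $\chi_g$ is trivial on $\Gamma_0(N)$.

Multiplying $\Psi(g)$ by a polynomial in $\Z[j]$ and a power of $\Delta$, we get an integral holomorphic modular form for a subgroup of finite index in $\SL_2(\Z)$. By the unbounded denominators theorem \cite{CDT}, such a form is modular for a congruence subgroup. So $\chi_g$ is trivial on a congruence subgroup. It is also trivial on $\sm1101$ and on its Fricke conjugate $\sm10{-N}1$. Modulo every multiple of $N$, these two matrices generate the image of $\Gamma_1(N)$. Hence $\chi_g$ is given on $\Gamma_0(N)$ by an even Dirichlet character $\psi$ modulo $N$.

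Let $t\nmid2N$ be a prime with $\leg{-N}t=1$, and write $tt'=1+Nb^2$. The involutions
\[
W=\frac1{\sqrt N}\begin{pmatrix}0&-1\\N&0\end{pmatrix},\qquad\iota=\frac1{\sqrt N}\begin{pmatrix}Nb&-t'\\Nt&-Nb\end{pmatrix}
\]
fix the roots of $[N,0,1]$ and $[Nt,-2Nb,t']$. Only integral multiples of these forms contribute to the orders of $\Psi(g)$ at the two points. So the orders are sums of coefficients of $g_0$, and are even. At the fixed point of an involution, both its derivative and the square of its automorphy factor equal $-1$. Therefore $\chi_g(W)=\chi_g(\iota)=(-1)^{k/2}$. Since $W^{-1}\iota=\sm t{-b}{-Nb}{t'}$, we get $\psi(t)=1$. The character $\leg{-4N}\cdot$ is odd, so these primes $t$ meet every class of $(\Z/N\Z)^\times/\{\pm1\}$. Thus $\psi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threehalves}]
By \eqref{thetapair}, the congruence in (2) says that $(\theta_{1/2},\vartheta)\in\Z$. By \eqref{pairing} it holds if there is an $f$ as in (1). Assume it from now on. Let $\mathcal M$ be the group of admissible forms in $M^!_{1/2,\rho}$. By Proposition~\ref{weylvectors} we have $(g,\vartheta)\in2\Z$ for all $g\in\mathcal M$.

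There is an integral symmetric principal part $P$ with $\{\theta,P\}=(\theta,\vartheta)$ for all $\theta\in M_{1/2,\rho}$. In (1) we take the principal part of $f$. For (2), note that $\mathcal M\cap M_{1/2,\rho}$ is finitely generated and saturated in the group of admissible power series. A sufficiently long truncation therefore embeds it as a direct summand into the admissible polynomials. We obtain $P$ by extending the linear form $\frac12(\cdot,\vartheta)$.

The linear form
\[
g\longmapsto\tfrac12\big((g,\vartheta)-\{g,P\}\big)
\]
on $\mathcal M$ is integer valued and depends only on the polar part of $g$. By Proposition~\ref{dual} and Serre duality, the polar parts of elements of $\mathcal M$ are exactly the admissible polar parts which pair to zero with an integral basis of $S_{3/2,\bar\rho}$. They form the kernel of a map to a free group of finite rank, hence a direct summand of the group of all admissible polar parts. So the linear form extends to this group. This gives an integral series $R$ with positive exponents such that $\{g,P+R\}=(g,\vartheta)$ for all $g\in\mathcal M$.

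Since $\mathcal M$ spans $M^!_{1/2,\rho}$, the integral series $P+R$ is a mock modular form with shadow $\vartheta$. This proves (2). In the situation of (1), the difference $f^+-P-R$ is weakly holomorphic with vanishing principal part, so it is a cusp form.
\end{proof}

\end{document}
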